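\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{thesis}[theorem]{Thesis}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\lh}{\ell g}
\newcommand{\rest}{{\restriction}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\gA}{\mathfrak A}
\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}

\begin{document}

\title[Infinite monochromatic products]
{Infinite monochromatic products without cardinal arithmetic}
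\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta_d$ be the first cardinal $\theta$ such that every colouring of the
$d$-tuples from $\theta$ by countably many colours is constant on a product of
$d$ infinite sets. The Erd\H{o}s--Rado theorem bounds $\theta_d$ in terms of
beths. Our test question, due to Todorcevic, is whether ZFC also proves bounds
in terms of alephs, such as $\theta_2\le\aleph_3$, $\theta_3\le\aleph_4$, and
so on. We answer it in every dimension:
\begin{enumerate}
\item[$(a)$] $\theta_2\le\aleph_3$ is a theorem of ZFC;
\item[$(b)$] for $d\ge3$ the bounds are not provable. If GCH holds and
$\lambda\ge\aleph_4$ is a successor cardinal with no inaccessible below it,
then $\theta_3=\lambda^+$ in a cofinality preserving extension.
\end{enumerate}
The bound in $(a)$ is the best possible.
\end{abstract}

\maketitle
\setcounter{section}{-1}

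\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction to the subject
\smallskip

\noindent\S1\quad Introduction to the paper
\begin{quote}
[The method and its sources, the main theorem \ref{main}, notation.]
\end{quote}

\noindent\S2\quad Witnesses for rectangles
\begin{quote}
[We find in ZFC a weak substitute for an end-homogeneous sequence,
\ref{guide}. With it, a finite rectangle which has a witness can be enlarged
to another one, \ref{step}.]
\end{quote}

\noindent\S3\quad Finite histories
\begin{quote}
[We define the principle $\circledast_\lambda$, \ref{star}, and force it
without changing cofinalities.]
\end{quote}

\noindent\S4\quad Approximations to boxes
\begin{quote}
[Given $\circledast_\lambda$, a c.c.c.\ forcing adds a colouring of triples
with no infinite monochromatic box. We prove the main theorem.]
\end{quote}

\noindent\S5\quad Concluding remarks

\section{Introduction to the subject}

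We would like to know which partition theorems with infinitely many colours
really depend on cardinal exponentiation. Those which ask for a homogeneous set
do: the pairs of reals can be coloured by natural numbers with no monochromatic
triangle. Those which ask for a product of finite sets do not: in dimension
$d$ the cardinal $\aleph_d$ suffices, whatever the continuum is. Products of
infinite sets lie between the two.

\begin{definition}
For $1\le d<\omega$ let $\theta_d$ be the least cardinal $\theta$ such that
every function from the $d$-fold product $\theta\times\dots\times\theta$ into
$\omega$ is constant on some $A_0\times\dots\times A_{d-1}$ with all the
$A_\ell$ infinite.
\end{definition}

Classical arguments (see \cite{EHMR}, \cite[Ch.~9]{To07}) give
\[
\aleph_d\le\theta_d\le\beth_{d-1}^+ ,
\]
so $\theta_d=\aleph_d$ under GCH. Without GCH, already $\theta_2$ is delicate.
Todorcevic \cite{To91} proved that Chang's conjecture implies
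$\theta_2=\aleph_2$, and that the converse holds under ${\rm MA}_{\aleph_2}$.
In particular $\theta_2>\aleph_2$ is consistent. This led him to the following
problem, see \cite[Ch.~9]{To07}.

\begin{question}[Todorcevic]\label{Q}
Is any of the bounds $\theta_2\le\aleph_3$, $\theta_3\le\aleph_4$,
$\theta_4\le\aleph_5,\dots$ provable in ZFC?
\end{question}

Earlier work points both ways. Adding Cohen reals does not help to refute the
bounds, since after it the Erd\H{o}s--Rado bounds of the ground model still
hold (Lambie-Hanson \cite{LH}). On the other hand, Komj\'ath and Shelah
\cite{KS} forced, for any given $n$, a set mapping on the pairs from $\omega_n$
with no infinite free set. We know of no earlier ZFC upper bound on $\theta_2$
which is free of exponentiation, and of no earlier model in which one of the
bounds in \ref{Q} fails.

\section{Introduction to the paper}

\subsection*{(1A) Motivation}

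Our method has a parallel in Shelah's paper on abstract elementary classes with few
models \cite{Sh893}. There one has to get an infinite homogeneous object, an
Ehrenfeucht--Mostowski template, from a model which need not contain an infinite
indiscernible set. Shelah attaches to each approximation a \emph{witness}: a
system of index sets, positive modulo suitable complete ideals, along which
the approximation is realized. At each stage the approximation grows and the
witness shrinks (\cite[3.6, 3.11]{Sh893}). If this never gets stuck, the union
of $\omega$ stages is the required object (\cite[3.12]{Sh893}).

The ideals used there are defined from the Erd\H{o}s--Rado theorem. So each
move inside a witness costs a descent to a smaller cardinal, and a witness is
a tree of finite decreasing sequences of cardinals.

\begin{thesis}
Question \ref{Q} asks whether, for products, one can shrink a witness without
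paying by a descent in the cardinals.
\end{thesis}

In dimension two one can. The witness will be a stationary subset of
$\omega_1$, and it is shrunk by Fodor's lemma. In dimension three we force the
opposite situation. Each triple gets a \emph{history}, indexed by a finite set
of cardinals, and its colour tells the length of this history. On an infinite
monochromatic box the entries of the history can be made constant one after
another. After finitely many steps none is left, although different triples
have different histories.

\subsection*{(1B) Discussion}

The proofs below need
only elementary submodels, Fodor's lemma, the $\Delta$-system lemma and the
basic theory of forcing. Several ideas are borrowed.

Claim \ref{tight} is a case of the principle that suitable subalgebras are
determined by their suprema, see Baumgartner \cite{Ba91} and Shelah \cite{Shg}.
The sequence in \ref{guide} does the work done by Chang's conjecture in
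\cite{To91}.

The forcing of \S3 has one layer for each cardinal, and the chain condition of
each layer rests on the layer above it. This is Baumgartner's thinning out
\cite{Ba76}. For versions dealing with functions and set mappings see Zapletal
\cite{Za}, Komj\'ath--Shelah \cite{KS} and Schilhan--Weinert \cite{SW}. What we
add is the finiteness of the histories, and the use of a third coordinate to
amalgamate conditions when no unused colour is available. In \S4, giving new
colours to the mixed tuples of two isomorphic finite conditions is a standard
device, as in \cite{To91} and \cite[\S1]{Sh522}.

\subsection*{(1C) What is done}

\begin{theorem}\label{main}
1) In ZFC, every $\bc:\omega_2\times\omega_3\to\omega$ is constant on a product
of two infinite sets. Hence $\theta_2\le\aleph_3$ and
$\theta_3\le(2^{\aleph_3})^+$.

\noindent
2) Assume GCH, and let $\lambda\ge\aleph_4$ be a successor cardinal with no
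inaccessible cardinal below it. Then some cofinality preserving forcing makes
$\theta_3=\lambda^+$, and so $\theta_d>\lambda$ for all $d\ge3$.
\end{theorem}

So the first bound in \ref{Q} is provable and, if ZFC is consistent, none of
the others is. For example, $\theta_3$ may exceed $\aleph_\omega$, or the first
fixed point of the aleph function. The bound on $\theta_2$ is optimal by
\cite{To91}, and the bound on $\theta_3$ is attained in the model of part (2).

\subsection*{(1D) Definitions and notation}

\begin{notation}
In forcing, $p\le q$ means that $q$ is the stronger condition. The length of a
sequence $\eta$ is $\lh(\eta)$. An interval with cardinal endpoints is an
interval of cardinals.
\end{notation}

\begin{observation}\label{easy}
$\theta_d\le\theta_{d+1}\le(2^{\theta_d})^+$.
\end{observation}

\begin{proof}
For the first inequality add a dummy coordinate. For the second, restrict the
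first $d$ coordinates to $\theta_d$. Infinitely many values of the last
coordinate induce the same colouring of $d$-tuples, and we apply the definition
of $\theta_d$ to that colouring.
\end{proof}

\begin{definition}\label{cells}
Given $\lambda$, let $X$ be the union of three disjoint sets of cardinality
$\lambda$, called the \emph{sides}.
\begin{enumerate}
\item[$(a)$] A \emph{cell} is a set with exactly one point on each side. The
cells of $w\subseteq X$ are the cells included in $w$.
\item[$(b)$] A \emph{box} is a subset of $X$ with at least two points on each
side. A \emph{cube} is a box with six points.
\item[$(c)$] A \emph{base} is a set with two points on each of two sides and
none on the third. If $s$ is a base and $a$ is on the third side, then
$s\cup\{a\}$ is a \emph{face with base $s$}. It has four cells.
\end{enumerate}
\end{definition}

Thus $\theta_3>\lambda$ means that the cells can be coloured by countably many
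colours so that no box with three infinite sides is monochromatic.

We shall need one more fact.

\begin{claim}\label{regr}
Let $\nu\le\lambda$ be infinite cardinals, with no regular limit cardinal in
$(\nu,\lambda]$. There is $h:(\nu,\lambda]\to[\nu,\lambda)$ such that
$h(\kappa)<\kappa$ for all $\kappa$, and $|h^{-1}\{\mu\}|\le\mu$ for all $\mu$.
\end{claim}

\begin{proof}
By induction on $\lambda$, for all $\nu$. The case $\lambda=\nu$ is empty. If
$\lambda=\sigma^+>\nu$, extend a function for $(\nu,\sigma]$ by
$h(\lambda)=\sigma$. If $\lambda>\nu$ is singular, take an increasing continuous
sequence of cardinals $\langle\lambda_i:i\le\cf(\lambda)\rangle$ which starts
with $\lambda_0=\nu+\cf(\lambda)$ and ends with $\lambda$. Use the induction
hypothesis on $(\nu,\lambda_0]$ and on each $(\lambda_i,\lambda_{i+1}]$; these
functions have disjoint ranges. Send the remaining cardinals, the $\lambda_i$
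with $i$ a limit ordinal, to $\lambda_0$. There are at most $\lambda_0$ of them.
\end{proof}

\section{Witnesses for rectangles}

This section is in ZFC. It is no harder to allow any infinite number of
colours.

\begin{convention}
Here $\kappa$ is an infinite cardinal and $\mu=\kappa^+$. An \emph{algebra} has
universe $\mu^{++}$ and at most $\kappa$ finitary functions, and $\cl$ denotes
closure under them. We demand that every algebra contain two fixed binary
functions $g,g'$ such that, for $\beta<\mu^{++}$, the function $g(\beta,\cdot)$
maps $|\beta|$ bijectively onto $\beta$ and $g'(\beta,\cdot)$ is its inverse on
$\beta$. Hence
\begin{enumerate}
\item[$\odot$] if $Y$ is a subalgebra and $\beta\in Y$, then
$Y\cap\beta=\{g(\beta,\xi):\xi\in Y\cap|\beta|\}$.
\end{enumerate}
\end{convention}

In an end-homogeneous sequence, the value of a function at given earlier points
and a later point does not depend on the later point. We cannot get this
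without exponentiation. We ask only that the value was already available.

\begin{definition}\label{defguide}
A \emph{guide} for an algebra $\gA$ consists of $\langle N_j:j<\mu\rangle$, $E$
and $\langle b_j:j\in E\rangle$ such that:
\begin{enumerate}
\item[$(a)$] $\langle N_j:j<\mu\rangle$ is an increasing continuous sequence of
subalgebras of cardinality $\le\kappa$;
\item[$(b)$] $E$ is a club of $\mu$, and $b_j\in N_{j+1}\setminus N_j$ for
$j\in E$;
\item[$(c)$] $\cl(N_j\cup\{b_j\})\cap\mu^+\subseteq N_j$ for $j\in E$.
\end{enumerate}
\end{definition}

\begin{definition}
A subalgebra $Y$ is \emph{tight} when it has no last element,
$\cf(\sup Y)=\mu$, and $Y$ includes a club of $\sup Y$.
\end{definition}

\begin{claim}\label{tight}
If $Y,Y'$ are tight, $\sup Y=\sup Y'$ and $Y\cap\mu^+=Y'\cap\mu^+$, then
$Y=Y'$.
\end{claim}

\begin{proof}
The common supremum has uncountable cofinality, so $Y\cap Y'$ is unbounded in
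it. For $\beta\in Y\cap Y'$ we have $|\beta|\le\mu^+$, hence
$Y\cap\beta=Y'\cap\beta$ by $\odot$.
\end{proof}

\begin{claim}\label{guide}
Every algebra $\gA$ has a guide.
\end{claim}

\begin{proof}
Let $\chi$ be a large enough regular cardinal. Taking the union of a chain of
length $\mu^+$, find $M\prec(H(\chi),\in)$ of cardinality $\mu^+$ such that
$\gA\in M$, $\mu^++1\subseteq M$, and $\delta=M\cap\mu^{++}$ is an ordinal of
cofinality $\mu^+$. All the functions of $\gA$ belong to $M$, so $\delta$ is a
subalgebra.

Call $N\subseteq\delta$ \emph{good} when $\cl(N\cup\{\delta\})\cap\delta=N$.
Good sets are subalgebras, and the union of a chain of good sets is good. Every
$Z\subseteq\delta$ of cardinality $\le\kappa$ is included in a good set of
cardinality $\le\kappa$, namely $\cl(Z\cup\{\delta\})\cap\delta$.
\begin{enumerate}
\item[$(*)_1$] If $N$ is good and $N\in M$, then there is
$b\in\delta\setminus N$ such that $\cl(N\cup\{b\})\cap\mu^+\subseteq N$.
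\end{enumerate}
[Why? There is such a $b$ in $\mu^{++}\setminus N$, namely $\delta$. The
parameters of this statement are in $M$, so there is one in $M$.]

We choose an increasing continuous sequence of good sets $N_j$ of cardinality
$\le\kappa$, by induction on $j<\mu$. Let $N_0$ be any such set. Given $N_j$,
let $\beta_j=\sup N_j<\delta$. If $N_j\in M$ choose $b_j$ by $(*)_1$, and
otherwise let $b_j=0$. Take
\[
N_{j+1}\supseteq N_j\cup\{j,\beta_j,\beta_j+1,b_j\}.
\]
It remains to prove that $N_j\in M$ for a club of $j$. Let
$Y=\bigcup_{j<\mu}N_j$.
\begin{enumerate}
\item[$(*)_2$] $Y\in M$.
\end{enumerate}
[Why? The sequence $\langle\beta_j:j<\mu\rangle$ is strictly increasing,
continuous, included in $Y$ and cofinal in $Y$. So $Y$ is tight. As
$|Y|=\mu<\cf(\delta)$, we have $\sup Y<\delta$, so $\sup Y\in M$. As
$\mu\subseteq Y$, by $\odot$ the set $Y\cap\mu^+$ is an ordinal. It is below
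$\mu^+$, so it belongs to $M$. By \ref{tight}, $Y$ is definable from $\gA$,
$\mu$ and these two ordinals.]

Hence $M$ contains an increasing continuous sequence $\langle Y_j:j<\mu\rangle$
of sets of cardinality $\le\kappa$ with union $Y$. Every $Y_j$ is in $M$, since
$\mu\subseteq M$. Two such sequences with the same union agree on a club $E$
of $\mu$, and this $E$ is as required.
\end{proof}

\begin{convention}\label{setup}
Fix $\bc:\mu^+\times\mu^{++}\to\kappa$. For $k<\kappa$ and finite
$B\subseteq\mu^{++}$ let
\[
\Gamma_k(B)=\{a<\mu^+:\bc(a,b)=k\text{ for every }b\in B\}.
\]
Let $\gA$ be an algebra which has, for all $k<\kappa$ and $m,n<\omega$, a
function sending $(y_0,\dots,y_n)$ to the $m$-th member of
$\Gamma_k(\{y_0,\dots,y_n\})$ whenever that member exists. Fix a guide for
$\gA$. As $|\bigcup_jN_j|\le\mu$, we can fix
$a_*\in\mu^+\setminus\bigcup_jN_j$. Lastly, fix $k<\kappa$ such that
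\[
S_*=\{j\in E:\bc(a_*,b_j)=k\}
\]
is stationary in $\mu$.
\end{convention}

\begin{definition}
An \emph{approximation} is a pair $(A,B)$ of finite sets such that
$B\subseteq\{b_j:j\in S_*\}$ and $A\subseteq\Gamma_k(B)$. A \emph{witness} for
it is a stationary $S\subseteq S_*$ such that $\bc(a,b_j)=k$ for all $a\in A$
and $j\in S$.
\end{definition}

\begin{claim}\label{step}
If $(A,B)$ is an approximation with a witness $S$, then for some $a\notin A$ and
$b\notin B$ the pair $(A\cup\{a\},B\cup\{b\})$ is an approximation with a
witness $S'\subseteq S$.
\end{claim}

\begin{proof}
We may assume that every $j\in S$ is a limit ordinal and satisfies
$B\subseteq N_j$.
\begin{enumerate}
\item[$(*)$] For $j\in S$ the set $\Gamma_k(B\cup\{b_j\})\cap N_j$ is infinite.
\end{enumerate}
[Why? For $m<\omega$, the $m$-th member of $\Gamma_k(B\cup\{b_j\})$, if it
exists, is in $\cl(N_j\cup\{b_j\})\cap\mu^+$. So it is in $N_j$, by
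\ref{defguide}$(c)$. Now $a_*$ belongs to $\Gamma_k(B\cup\{b_j\})$ by the
definition of $S_*$, and $a_*\notin N_j$. So $a_*$ is not the $m$-th member for
any $m<\omega$, and all these members exist.]

For $j\in S$ choose $a_j\in\Gamma_k(B\cup\{b_j\})\cap N_j$ outside $A$. Bycontinuity, $a_j\in N_i$ for some $i<j$. By Fodor's lemma one $i$ serves on a
stationary set. Since $|N_i|<\mu$, there are $a$ and a stationary
$S'\subseteq S$ such that $a_j=a$ for $j\in S'$. Then $a\in\Gamma_k(B)$, and
$A\cup\{a\}\subseteq\Gamma_k(\{b_j\})$ for all $j\in S'$. Take $b=b_j$ for any
$j\in S'$. It is not in $B$, because $B\subseteq N_j$.
\end{proof}

\begin{theorem}\label{rect}
For every infinite $\kappa$, every $\bc:\kappa^{+2}\times\kappa^{+3}\to\kappa$
is constant on a product of two infinite sets.
\end{theorem}

\begin{proof}
In the setting of \ref{setup}, the set $S_*$ is a witness for
$(\emptyset,\emptyset)$. Apply \ref{step} $\omega$ times and take the unions.
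\end{proof}

\section{Finite histories}

Our aim here is to force the following principle. We use the terms of
\ref{cells}.

\begin{definition}\label{star}
$\circledast_\lambda$ says that there are $\langle\eta_x:x\text{ a cell}\rangle$
and $\langle F(s):s\text{ a base}\rangle$ such that:
\begin{enumerate}
\item[$(a)$] the $\eta_x$ are pairwise distinct finite sequences, called
\emph{histories};
\item[$(b)$] each $F(s)$ is countable;
\item[$(c)$] if the histories of the four cells of a face with base $s$ have
length $>i$ and have the same restriction to $i$, then $\eta_x(i)\in F(s)$ for
each of these four cells $x$.
\end{enumerate}
\end{definition}

\begin{convention}\label{hyp}
In this section GCH holds and $\lambda$ is as in \ref{main}(2). The members of
$\Lambda=[\aleph_0,\lambda]$ are called \emph{layers}, and $\kappa,\mu,\nu$ range
over them. Fix $h:\Lambda\setminus\{\aleph_0\}\to\Lambda$ as in \ref{regr}. The
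set of \emph{tags} for the layer $\mu$ is
\[
T_\mu=\{(\nu,\xi):\nu\le\mu\text{ is a layer and }\xi<\nu\},
\]
so $|T_\mu|=\mu$. Fix a one-to-one function $t_*$ from the cells into
$T_\lambda$.
\end{convention}

A cell will get a tag on every layer, but the tag will change only finitely
often. We first say how to record this.

\begin{definition}\label{record}
A \emph{step function} is an $f\in\prod_{\mu\in[\nu,\lambda]}T_\mu$, for some
$\nu$, whose domain is a finite union of intervals on which $f$ is constant. A
layer $\kappa>\nu$ is a \emph{jump} of $f$ when it is the first member of a
maximal interval on which $f$ is constant.

Let $J(f)$ be the set of layers $>\nu$ obtained from a jump by applying $h$
finitely many times, possibly zero. The \emph{record of $f$ of level $\kappa$},
defined for $\kappa\in J(f)\cup\{\nu\}$, is
\[
\bigl(\kappa,\ f(\kappa),\ J(f)\cap h^{-1}\{\kappa\}\bigr).
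\]
\end{definition}

\begin{observation}\label{recobs}
1) $J(f)$ is finite.

\noindent
2) For $\mu$ in the domain of $f$, the functions $f$ and $f\rest[\mu,\lambda]$
have the same records of level $>\mu$.

\noindent
3) There are at most $\mu$ possible records of level $\le\mu$.
\end{observation}

\begin{proof}
Parts (1) and (2) hold because $h$ is regressive. Part (3) holds because
$|T_\kappa|+|h^{-1}\{\kappa\}|\le\kappa$.
\end{proof}

\begin{definition}\label{defP}
1) A condition $p\in\bbP$ is a sequence
$\langle(D^p_\mu,t^p_\mu):\mu\in\Lambda\rangle$ such that:
\begin{enumerate}
\item[$(a)$] $D^p_\mu\subseteq X$ has cardinality $\le\mu$ and is
$\subseteq$-increasing with $\mu$;
\item[$(b)$] $t^p_\mu$ maps the cells of $D^p_\mu$ into $T_\mu$;
\item[$(c)$] $D^p_\lambda=X$ and $t^p_\lambda=t_*$;
\item[$(d)$] for every cell $x$, the function
$f^p_x=\langle t^p_\mu(x):x\subseteq D^p_\mu\rangle$ is a step function.
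\end{enumerate}
2) For a base $s\subseteq D^p_\mu$, let $F^p_\mu(s)$ be the set of all records
$e$ such that, for some face $w\subseteq D^p_\mu$ with base $s$ and some
$\kappa>\mu$:
\begin{enumerate}
\item[$(a)$] $e$ is a record of level $\kappa$ of $f^p_x$, for a cell $x$ of $w$;
\item[$(b)$] for each $\nu\in[\mu,\kappa)$, the function $t^p_\nu$ is constant on
the cells of $w$.
\end{enumerate}
3) Let $p\le q$ mean that for every layer $\mu$:
\begin{enumerate}
\item[$(a)$] $D^p_\mu\subseteq D^q_\mu$ and $t^p_\mu\subseteq t^q_\mu$;
\item[$(b)$] $F^q_\mu(s)=F^p_\mu(s)$ for every base $s\subseteq D^p_\mu$.
\end{enumerate}
4) Let $p\le_\mu q$ mean that $p\le q$ and that $p,q$ are equal on the layers
$\le\mu$.
\end{definition}

\begin{observation}\label{Pobs}
1) $\bbP$ is a non-empty partial order of cardinality $\le\lambda$.

\noindent
2) What a face contributes to $F^p_\mu(s)$ depends only on the tags of its cells
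on the layers $\ge\mu$. Also $|F^p_\mu(s)|\le\mu$.

\noindent
3) If $\nu\le\mu$ and $s\subseteq D^p_\nu$, then each member of $F^p_\nu(s)$
either has level $\le\mu$ or belongs to $F^p_\mu(s)$.
\end{observation}

\begin{proof}
For (1), if $\lambda=\sigma^+$ then $|\bbP|\le\lambda^\sigma=\lambda$. Part (2)
follows from \ref{recobs}(1),(2). In (3) the same face serves.
\end{proof}

By \ref{Pobs}(2), clause $(a)$ of \ref{defP}(3) already gives the inclusion
$\supseteq$ in clause $(b)$. So to check $(b)$ we need only look at the faces
$s\cup\{a\}$ with $a\in D^q_\mu\setminus D^p_\mu$.

\begin{claim}\label{closed}
1) The layerwise union of a $\le$-increasing $\omega$-sequence is an upper bound
of it.

\noindent
2) For $\mu<\lambda$, the layerwise union of a $\le_\mu$-increasing sequence of
length $<\mu^{++}$ is a $\le_\mu$-upper bound of it.

\noindent
3) Let $p\le q$ and $\mu<\lambda$. Let $p'$ be equal to $p$ on the layers
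$\le\mu$ and to $q$ on the other layers. Then $p'\in\bbP$ and
$p\le_\mu p'\le q$.
\end{claim}

\begin{proof}
1), 2) The bounds on cardinalities are kept. For a cell $x$, the first layer
which includes $x$ is non-increasing along the sequence, hence eventually
constant. So $f_x$ is eventually constant, which gives \ref{defP}(1)$(d)$. A face
included in a layer of the union is included in that layer of all late enough
conditions, and makes the same contribution there. This gives
\ref{defP}(3)$(b)$.

3) If $x\subseteq D^p_\mu$ then $f^{p'}_x=f^p_x$. Otherwise $f^{p'}_x$ is the
restriction of $f^q_x$ to the layers $>\mu$. So $p'\in\bbP$. By \ref{Pobs}(2),
$F^{p'}_\nu$ equals $F^p_\nu$ for $\nu\le\mu$ and equals $F^q_\nu$ for $\nu>\mu$.
Both inequalities now follow from $p\le q$.
\end{proof}

In the next two claims some cells enter lower layers, and we have to tag them.
We do not try to avoid the tags already in use; these may well be all the tags.

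\begin{definition}\label{sep}
Suppose that $\kappa$ is a layer, $\langle D_\nu:\nu<\kappa\rangle$ is an
increasing sequence of subsets of $X$ with $|D_\nu|\le\nu$, and $\mathcal C$ is a
set of cells, each included in some $D_\nu$. For $x\in\mathcal C$ let $\nu(x)$ be
the first such $\nu$. At most $\nu$ cells have $\nu(x)=\nu$, so we can choose
$\xi(x)<\nu(x)$ such that $x\mapsto(\nu(x),\xi(x))$ is one-to-one on
$\mathcal C$.

To \emph{separate $\mathcal C$ below $\kappa$} is to give each $x\in\mathcal C$
the tag $(\nu(x),\xi(x))$ on every layer in $[\nu(x),\kappa)$.
\end{definition}

This adds at most one step to the step function of $x$. On any layer below
$\kappa$ which includes two members of $\mathcal C$, their tags differ.

\begin{claim}\label{dense}
For $a\in X$, the set of $q$ with $a\in D^q_{\aleph_0}$ is dense.
\end{claim}

\begin{proof}
Given $p$, let $\kappa$ be the first layer with $a\in D^p_\kappa$. Add $a$ to all
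layers below $\kappa$, and separate below $\kappa$ those cells of these layers
which contain $a$. This gives a condition $q$. If $\nu<\kappa$, and
$s\subseteq D^p_\nu$ is the base of a face $s\cup\{a\}$, then $t^q_\nu$ is not
constant on this face. So the face contributes nothing to $F^q_\nu(s)$, and
$p\le q$.
\end{proof}

\begin{claim}\label{amalg}
The conditions $p,q$ are compatible when, for some $\mu<\lambda$ and
$R=D^p_\mu\cap D^q_\mu$:
\begin{enumerate}
\item[$(a)$] the two clauses of \ref{defP}(3) hold on all layers $>\mu$;
\item[$(b)$] for $\nu\le\mu$ we have $D^p_\nu\cap R=D^q_\nu\cap R$; call this set
$R_\nu$;
\item[$(c)$] for $\nu\le\mu$, the functions $t^p_\nu,t^q_\nu$ agree on the cells
of $R_\nu$, and $F^p_\nu,F^q_\nu$ agree on the bases included in $R_\nu$.
\end{enumerate}
\end{claim}

\begin{proof}
We define a common extension $r$. On the layers $>\mu$ it equals $q$. For
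$\nu\le\mu$ let $D^r_\nu=D^p_\nu\cup D^q_\nu$; by $(a)$ this is included in
$D^q_{\mu^+}$. By $(b)$,
\begin{enumerate}
\item[$(*)_1$] $D^r_\nu\cap D^p_\mu=D^p_\nu$ and $D^r_\nu\cap D^q_\mu=D^q_\nu$ for
$\nu\le\mu$.
\end{enumerate}
Call a cell of $D^r_\mu$ \emph{mixed} when it meets both $D^p_\mu\setminus R$ and
$D^q_\mu\setminus R$. By $(*)_1$, a cell of $D^r_\nu$ which is not mixed is a cell
of $D^p_\nu$ or of $D^q_\nu$. It keeps its tag, and by $(c)$ there is no conflict.
We separate the mixed cells below $\mu^+$. Then $r\in\bbP$, and by $(a)$ and
$(*)_1$,
\begin{enumerate}
\item[$(*)_2$] $f^r_x=f^p_x$ for $x\subseteq D^p_\mu$, and $f^r_x=f^q_x$ for
$x\subseteq D^q_\mu$.
\end{enumerate}
On the layers $>\mu$ the demands for $p\le r$ and $q\le r$ hold by $(a)$. On the
other layers the situation is symmetric in $p$ and $q$, so it suffices to prove:
\begin{enumerate}
\item[$(*)_3$] if $\nu\le\mu$, $s\subseteq D^p_\nu$ is the base of a face
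$s\cup\{a\}$, and $a\in D^r_\nu\setminus D^p_\nu$, then whatever this face
contributes to $F^r_\nu(s)$ is in $F^p_\nu(s)$.
\end{enumerate}
[Why? We have $a\in D^q_\nu\setminus R$. If $s\subseteq R$, then
$s\subseteq R_\nu$ and the face is included in $D^q_\nu$. By $(*)_2$ and $(c)$, its
contribution is in $F^q_\nu(s)=F^p_\nu(s)$. Otherwise pick $y\in s\setminus R$.
Two cells of the face contain both $a$ and $y$. They are mixed, so they have
different tags on the layer $\nu$, and the face contributes nothing.]
\end{proof}

\begin{claim}\label{predense}
Assume that $\mu<\lambda$, $p\in\bbP$, and $\mathcal I_\alpha\subseteq\bbP$ is
dense for $\alpha<\mu^+$. There are $p_*$ with $p\le_\mu p_*$, and sets
$\mathcal I'_\alpha\subseteq\mathcal I_\alpha$ of cardinality $\le\mu^+$, such
that each $\mathcal I'_\alpha$ is predense above $p_*$.
\end{claim}

\begin{proof}
By \ref{closed}(2) it is enough to deal with one dense set $\mathcal I$. We try
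to choose $p_i,q_i$ by induction on $i<\mu^{++}$ so that:
\begin{enumerate}
\item[$(a)$] $p_0=p$, and at limits we take unions;
\item[$(b)$] $p_i\le q_i\in\mathcal I$, and $q_i$ is incompatible with $q_j$ for
all $j<i$;
\item[$(c)$] $p_{i+1}$ equals $p$ on the layers $\le\mu$ and equals $q_i$ on the
others.
\end{enumerate}
By \ref{closed}(2),(3) the $p_i$ form a $\le_\mu$-increasing sequence of
conditions. If at some stage there is no $q_i$, then $\{q_j:j<i\}$ is predense
above $p_i$ and we are done. So suppose that the induction goes through. For
$i<j$ we have $p_{i+1}\le q_j$, hence:
\begin{enumerate}
\item[$(*)_1$] for $i<j$ the pair $(q_i,q_j)$ satisfies \ref{amalg}$(a)$.
\end{enumerate}
As $(\mu^+)^\mu=\mu^+$, there is $U\subseteq\mu^{++}$ of cardinality $\mu^{++}$
such that the sets $D^{q_i}_\mu$, $i\in U$, form a $\Delta$-system. Let $R$ be its
root.
\begin{enumerate}
\item[$(*)_2$] One set $W$ of cardinality $\le\mu^+$ includes $F^{q_i}_\nu(s)$ for
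all $i\in U$, all $\nu\le\mu$ and all bases $s\subseteq R\cap D^{q_i}_\nu$.
\end{enumerate}
[Why? By $(*)_1$, for a base $s\subseteq R$ the set $F^{q_i}_{\mu^+}(s)$ does not
depend on $i\in U$. Let $W$ consist of the members of these sets together with
all possible records of level $\le\mu^+$. Now use \ref{recobs}(3) and
\ref{Pobs}(2),(3).]

For $i\in U$ consider the sequence which lists, for every $\nu\le\mu$, the set
$R\cap D^{q_i}_\nu$ and the restrictions of $t^{q_i}_\nu$ and $F^{q_i}_\nu$ to its
cells and bases. Each value of $F^{q_i}_\nu$ has cardinality $\le\mu$. So by
$(*)_2$ there are at most $(\mu^+)^\mu=\mu^+$ such sequences, and some $i<j$ in $U$
have the same one. By \ref{amalg}, $q_i$ and $q_j$ are compatible, contradicting
$(b)$.
\end{proof}

\begin{conclusion}\label{Pconc}
$\bbP$ preserves cofinalities, and forces $\lambda^{\aleph_3}=\lambda$ and
$\circledast_\lambda$.
\end{conclusion}

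\begin{proof}
Let $G\subseteq\bbP$ be generic over $V$.
\begin{enumerate}
\item[$(*)_1$] If $\sigma$ is regular in $V$, then the range of any function in
$V[G]$ from $\sigma$ to the ordinals is included in a set from $V$ which there
has cardinality $\le\sigma$.
\end{enumerate}
[Why? For $\sigma=\aleph_0$ use \ref{closed}(1). For $\sigma\ge\lambda$ use
$|\bbP|\le\lambda$. Any other $\sigma$ is a successor $\mu^+$, and we apply
\ref{predense} to the sets of conditions deciding the values.]

So cofinalities are preserved. By \ref{predense} for $\mu=\aleph_2$, every
function from $\omega_3$ to $\lambda$ in $V[G]$ has a name which consists of at
most $\aleph_3$ triples of the form (condition, argument, value). In $V$ there
are $\lambda^{\aleph_3}=\lambda$ such names. So $\lambda^{\aleph_3}=\lambda$ holds
in $V[G]$.

By \ref{dense}, every finite subset of $X$ is included in $D^p_{\aleph_0}$ for
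some $p\in G$. For a cell $x$ let $f_x=f^p_x$, where $p\in G$ and
$x\subseteq D^p_{\aleph_0}$. Let $\eta_x$ list the records of $f_x$ by increasing
level; so $\eta_x(0)$ has level $\aleph_0$. For a base $s$ let $F(s)$ consist of
all possible records of level $\aleph_0$ and of the members of
$F^p_{\aleph_0}(s)$, where $p\in G$ and $s\subseteq D^p_{\aleph_0}$. Neither
definition depends on $p$, and $F(s)$ is countable. Since every jump is the level
of a record,
\begin{enumerate}
\item[$(*)_2$] $f_x(\nu)$ is the tag in the last entry of $\eta_x$ of level
$\le\nu$.
\end{enumerate}
In particular $\eta_x$ determines $f_x(\lambda)=t_*(x)$, and hence determines
$x$.

It remains to check \ref{star}$(c)$. Let $w$ be a face with base $s$, and let $i$
be as there. The case $i=0$ holds by the definition of $F(s)$, so assume $i>0$.
Choose a cell $x$ of $w$ for which the level $\kappa$ of $\eta_x(i)$ is least.
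\begin{enumerate}
\item[$(*)_3$] $\eta_y(i)$ has level $\kappa$ for every cell $y$ of $w$.
\end{enumerate}
[Why? As $\kappa\in J(f_x)$, the function $f_x$ has a record of level
$h(\kappa)<\kappa$, and its third component contains $\kappa$. This record is
among the first $i$ entries of $\eta_x$, so it is also an entry of $\eta_y$. Hence
$\kappa\in J(f_y)$. The first $i$ entries of $\eta_y$ have level $<\kappa$, and the
next has level $\ge\kappa$. So it has level $\kappa$.]

By $(*)_2$ and $(*)_3$, for $\nu<\kappa$ the tag $f_y(\nu)$ is the same for the four
cells $y$. Take $p\in G$ with $w\subseteq D^p_{\aleph_0}$. By \ref{defP}(2), all
four records $\eta_y(i)$ belong to $F^p_{\aleph_0}(s)$.
\end{proof}

\section{Approximations to boxes}

We cannot bound the size of the finite monochromatic boxes around a given cube,
because amalgamating two copies of a condition duplicates points. But
$\circledast_\lambda$ makes a point and its duplicate behave alike. So we bound
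the number of behaviours.

\begin{convention}
Until the end of \ref{nobox} we assume only $\circledast_\lambda$, with $\eta_x$
and $F$ as in \ref{star}.
\end{convention}

\begin{definition}
1) A box $w$ is \emph{$i$-uniform} when the histories of its cells have a common
length, which is $>i$, and a common restriction to $i$.

\noindent
2) Let $w$ be $i$-uniform. Two points $a,a'\in w$ are \emph{$(w,i)$-equivalent}
when they are on the same side and
$\eta_{\{a,y,z\}}(i)=\eta_{\{a',y,z\}}(i)$ for every cell $\{a,y,z\}$ of $w$. Let
$\ind_i(w)$ be the number of equivalence classes.
\end{definition}

\begin{definition}\label{defQ}
A condition $q\in\bbQ$ is a triple $(u,\bc,\bn)$ such that:
\begin{enumerate}
\item[$(a)$] $u\subseteq X$ is finite;
\item[$(b)$] $\bc$ maps the cells of $u$ into $\omega$, and $\bn$ maps the cubes
included in $u$ into $\omega$;
\item[$(c)$] if $w\subseteq u$ is an $i$-uniform box on whose cells $\bc$ is
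constant, and $v\subseteq w$ is a cube, then $\ind_i(w)\le\bn(v)$.
\end{enumerate}
The order is inclusion in each coordinate.
\end{definition}

\begin{claim}\label{ccc}
1) For $a\in X$, the set of conditions with $a\in u$ is dense.

\noindent
2) $\bbQ$ satisfies the c.c.c.\ and has cardinality $\lambda$.
\end{claim}

\begin{proof}
1) If $a\notin u$, add it. Give the new cells pairwise distinct unused colours,
and extend $\bn$ arbitrarily. No box containing $a$ is monochromatic, so
\ref{defQ}$(c)$ still holds.

2) The cardinality is clear. Given uncountably many conditions, we may assume
that their sets $u$ form a $\Delta$-system with root $R$. The set
\[
W=\bigcup\{F(s):s\subseteq R\text{ is a base}\}
\]
is countable. So two of the conditions, say $q_\ell=(u_\ell,\bc_\ell,\bn_\ell)$ for
$\ell=1,2$, admit a bijection $\pi:u_2\to u_1$ such that:
\begin{enumerate}
\item[$(*)_1$] $\pi$ fixes $R$ pointwise, preserves the sides and the lengths of
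histories, and carries $\bc_2,\bn_2$ to $\bc_1,\bn_1$;
\item[$(*)_2$] if $x$ is a cell of $u_2$ and one of $\eta_x(j)$,
$\eta_{\pi[x]}(j)$ is in $W$, then they are equal.
\end{enumerate}
Let $u=u_1\cup u_2$. Call a subset of $u$ \emph{mixed} when it meets both
$u_1\setminus R$ and $u_2\setminus R$. Let $\bc$ extend $\bc_1\cup\bc_2$ by giving
the mixed cells pairwise distinct unused colours. Let $\bn$ extend
$\bn_1\cup\bn_2$ by giving the mixed cubes the value $|u|$.

We check \ref{defQ}$(c)$, so let $w,i,v$ be as there. If $w$ is not mixed, use
$q_1$ or $q_2$. If $v$ is mixed, then $\ind_i(w)\le|u|=\bn(v)$. So by symmetry we
may assume that $w$ is mixed and $v\subseteq u_1$.
\begin{enumerate}
\item[$(*)_3$] All the points of $w\setminus R$ are on one side.
\end{enumerate}
[Why? As $w$ is monochromatic and has more than one cell, it has no mixed cell.
So every point of $w\cap u_1\setminus R$ is on the same side as every point of
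$w\cap u_2\setminus R$, and both sets are non-empty.]

Let $\rho:u\to u_1$ be the identity on $u_1$ and $\pi$ on $u_2$.
\begin{enumerate}
\item[$(*)_4$] If $x$ is a cell of $w$, then $x$ and $\rho[x]$ have the same
colour, and their histories have the same length and the same restriction to
$i+1$.
\end{enumerate}
[Why? The cell $x$ is not mixed, so we may assume $x\subseteq u_2$. By $(*)_1$
only the last assertion needs proof. Let $a$ be the point of $x$ on the side given
by $(*)_3$. Since $w$ is a box, we can enlarge $x\setminus\{a\}$ to a base
$s\subseteq w$, and then $s\subseteq R$. The face $s\cup\{a\}$ is included in the
$i$-uniform box $w$. So \ref{star}$(c)$ gives $\eta_x(j)\in F(s)\subseteq W$ for
every $j\le i$. Now use $(*)_2$.]

The set $\rho[w]\subseteq u_1$ includes $v$, so it is a box. By $(*)_4$ it is
monochromatic and $i$-uniform. Also by $(*)_4$, two points of $w$ are
$(w,i)$-equivalent exactly when their images are $(\rho[w],i)$-equivalent.
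Therefore
\[
\ind_i(w)=\ind_i(\rho[w])\le\bn_1(v)=\bn(v).
\]
So $(u,\bc,\bn)$ is a common extension of $q_1$ and $q_2$.
\end{proof}

\begin{conclusion}\label{nobox}
$\bbQ$ forces $\theta_3>\lambda$.
\end{conclusion}

\begin{proof}
By \ref{ccc}(1), a generic filter gives a function $\bc$ on all the cells and a
function $\bn$ on all the cubes. They satisfy \ref{defQ}$(c)$ for every finite
box. Colour a cell $x$ by the pair $(\bc(x),\lh(\eta_x))$. Toward a contradiction,
suppose that this pair is constantly $(k,m)$ on a box $w_0$ with three infinite
sides.

By induction on $i\le m$ we find a box $w_i\subseteq w_0$ with three infinite
sides on which $\eta_x\rest i$ is constant. Suppose that $i<m$ and $w_i$ is given,
so $w_i$ is $i$-uniform. Fix a cube $v\subseteq w_i$.
\begin{enumerate}
\item[$(*)$] $\ind_i(w_i)\le\bn(v)$.
\end{enumerate}
[Why? Otherwise take $\bn(v)+1$ pairwise inequivalent points. Two inequivalent
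points on the same side are told apart by two further points. So all these points
remain inequivalent in some finite box $w$ with $v\subseteq w\subseteq w_i$. This
contradicts \ref{defQ}$(c)$.]

Hence each side of $w_i$ includes an infinite equivalence class. Let $w_{i+1}$ be
the union of three such classes, one on each side. We can pass from any cell of
$w_{i+1}$ to any other by replacing one point at a time by an equivalent point. So
$\eta_x(i)$ is constant on $w_{i+1}$, as required.

All the cells of $w_m$ now have the same history, contradicting \ref{star}$(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1) The first assertion is \ref{rect} for $\kappa=\aleph_0$, and it gives
$\theta_2\le\aleph_3$. The bound on $\theta_3$ follows by \ref{easy}.

2) Force with $\bbP$ and then with $\bbQ$. Cofinalities are preserved by
\ref{Pconc} and \ref{ccc}(2), and $\theta_3>\lambda$ by \ref{nobox}. After the
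first step $\lambda^{\aleph_3}=\lambda$, and the second step is c.c.c.\ of
cardinality $\lambda$. So $2^{\aleph_3}\le\lambda$ in the final model, and part (1)
gives $\theta_3\le\lambda^+$. For $d>3$ use \ref{easy}.
\end{proof}

\section{Concluding remarks}

\begin{remark}
The third coordinate is essential in $(*)_3$ of \ref{amalg}. There a pair of
points, one from each condition, lies in two mixed cells of a face. So it was
enough to make the mixed cells differ from each other. In dimension two such a
pair is a single cell, and its tag would have to avoid tags already used, which
may be all of $T_\nu$. By \ref{rect}, no other device can repair this for
$\lambda\ge\aleph_3$.
\end{remark}

The restriction on $\lambda$ in \ref{main}(2) is needed for \ref{regr}. The
cardinals below a weakly inaccessible cardinal form a club, so by Fodor's lemma
no function $h$ as there exists on them. This leaves:

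\begin{question}
Can $\theta_3$ be larger than the first weakly Mahlo cardinal?
\end{question}

\end{document}
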